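\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Haus}{\dim_{\mathrm{H}}}
\newcommand{\Pack}{\dim_{\mathrm{P}}}
\newcommand{\ubox}{\overline{\dim}_{\mathrm{B}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title{Furstenberg's intersections are finite for almost every slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p,q$ be multiplicatively independent and let $A_p,A_q\subset[0,1]$ be closed $\times p$, $\times q$ invariant sets with $s=\dim A_p+\dim A_q<1$. Shmerkin and Wu proved that the sets $A_p\cap(uA_q+v)$ have dimension zero, and Yu proved that they are sparse. In this paper we show that there is an integer $m$ such that, for all $u$ outside a set of packing dimension less than one, the intersection has fewer than $m$ points for every $v$. The slopes $u$ admitting an infinite intersection form a set of packing dimension at most $s$. For arbitrary $u\ne0$ and $v$, we deduce that the scales at which the intersection has $m$ separated points have Banach density zero, with a power saving when $s<2/3$.
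\end{abstract}

\maketitle

\section{Introduction and motivation}

\subsection{Furstenberg's intersection problem}
Throughout, $p,q\ge2$ are integers with $\log p/\log q\notin\mathbb{Q}$, and $A_p,A_q\subset[0,1]$ are nonempty closed sets, invariant under $\times p$ and $\times q$ modulo $1$ respectively. We put
\[
s=\Haus A_p+\Haus A_q,\qquad l_{u,v}=A_p\cap(uA_q+v)\quad(u\ne0,\ v\in\R).
\]
Expansions in the bases $p$ and $q$ are expected to be unrelated. Furstenberg \cite{Fu2} made this precise in several ways, one of which is the following.

\begin{conj}[Furstenberg]\label{Conj}
If $s<1$, then every point of $A_p\cap A_q$ is rational.
\end{conj}

This is open; see \cite{Ho3} for a recent account and for progress in zero entropy. Furstenberg's weaker conjecture on the dimension of the intersections was settled independently in \cite{Sh} and \cite{Wu}.

\begin{thm}[Shmerkin, Wu]
For all $u\neq0$ and $v$, $\ubox\, l_{u,v}\le\max\{0,s-1\}$.
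\end{thm}

Austin \cite{Au} gave a short proof of that conjecture. Corso and Shmerkin \cite{CS} treated several bases, and Shmerkin and Usuki \cite{SU} treated non-homogeneous self-similar sets. All these results concern dimension. When $s<1$ the intersections should be far smaller than a general set of dimension zero, and Yu \cite{Yu} measured this by counting scales. For $F\subset\R$ and $a\in F$, let $W(F,a)$ be the set of integers $k\ge0$ such that $p^{-k-1}\le|x-a|\le p^{-k}$ for some $x\in F$.

\begin{thm}[{Yu, \cite[Theorems 1.5 and 1.6]{Yu}}]\label{YU}
Let $(p,q)=(2,3)$.
\begin{enumerate}
\item If $s<1/2$, then $\bigcup_{a\in l_{u,v}}W(l_{u,v},a)$ has upper Banach density zero, and it contains $O(N^{27s})$ of any $N$ consecutive integers.
\item If $s<1$, then $W(l_{u,v},a)$ contains $o(N)$ of any $N$ consecutive integers. This is uniform in $v$, in $a\in l_{u,v}$, and in $u$ in compact subsets of $\R\setminus\{0\}$.
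\end{enumerate}
\end{thm}

A set which is sparse in the sense of (2) can still be uncountable. Our main result says that, in the whole range $s<1$, the intersections are finite and of bounded size unless the slope lies in a small set. There is no exceptional set in $v$.

\begin{thm}\label{FINITE}
Suppose that $s<1$. For every $\sigma>s$ there is an integer $m$ such that
\[
\Pack\{u\ne0:\ \#l_{u,v}\ge m\text{ for some }v\in\R\}\le\sigma .
\]
This remains true if $l_{u,v}$ is replaced by the larger set $(A_p+\Z)\cap(u(A_q+\Z)+v)$.
\end{thm}

\begin{cor}
If $s<1$, there is an integer $m$ such that $\sup_v\#l_{u,v}<m$ for Lebesgue almost every $u$. The set of $u$ with $\sup_v\#l_{u,v}=\infty$ has packing dimension at most $s$.
\end{cor}

Magnifying an intersection rotates its slope, so Theorem \ref{FINITE} also has consequences for every $u$.

\begin{defn}
For $F\subset\R$, $m\ge2$ and $\rho\in(0,1)$, let $W_{m,\rho}(F)$ be the set of integers $k\ge0$ such that $F$ contains $m$ points whose mutual distances all lie in $[\rho p^{-k},p^{-k}]$.
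\end{defn}

\begin{thm}\label{EVERY}
Suppose that $s<1$. There is an integer $m$ such that for every $\rho\in(0,1)$,
\[
\#\big(W_{m,\rho}(l_{u,v})\cap[k+1,k+N]\big)=o(N)
\]
uniformly in $u\ne0$, $v\in\R$ and $k\ge0$. If $s<2/3$, then $o(N)$ can be replaced by $O(N^{1-c})$, where $c=c(p,q,s)>0$.
\end{thm}

The set in Theorem \ref{YU}(1) is $W_{2,1/2}(l_{u,v})$. So, with $m$ points in place of two, Theorem \ref{EVERY} extends the density statement there from $s<1/2$ to $s<1$, and the power saving from $s<1/27$ to $s<2/3$. It also implies Theorem \ref{YU}(2), since $m$ does not depend on $\rho$ (see Section \ref{PINNED}). It says more than (2) because no base point is fixed: at most scales, all parts of the intersection are simultaneously close to sets of fewer than $m$ points.

We do not remove the exceptional set from Theorem \ref{FINITE}, and we do not prove Conjecture \ref{Conj}. We show in Section \ref{REM} that even replacing the bound $\sigma$ by zero would prove Erd\H{o}s's conjecture on the ternary digits of powers of $2$.

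\subsection{From dipoles to multipoles}
Yu's proof of Theorem \ref{YU}(1) rests on dipoles: the directions spanned by pairs of points of $A_p\times A_q$ have dimension at most $2s$. For $s>1/2$ they can fill an interval, so we consider $m$ collinear points instead. Such a configuration is a pair $(x,y)\in A_p^m\times A_q^m$ with $x-uy\in\R\one$, where $\one=(1,\dots,1)$. Nearby configurations lie close to a linear slice of $A_p^m\times A_q^m$, determined by the plane spanned by $\one$ and $y$.

The proof has two parts. We first show that such slices have dimension at most $\sigma$ unless $y$ lies in a rational subspace whose dimension is bounded independently of $m$. There are only countably many of these subspaces. Inside each of them, $m$ is so much larger than the dimension that the coordinate functions contain a long chain of nested simplices. We use this chain to discard the translation parameter, after which the slices again have dimension at most $\sigma$.

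The first part adapts known methods. It follows the scheme of Hochman \cite{Ho1,Ho2} and Shmerkin \cite{Sh}, in which exponential separation and an inverse theorem force saturation. Our notion of a stable subspace is a version for sets of the unsaturation condition of \cite{CS}, and worst-case quantities are used in a similar way in \cite{SU}. Averaging over the magnifications of a slice goes back to \cite{Fu2}, and we compare the average with its projection as in \cite{Au}. See also \cite{Wu2} for planar projection theorems with countably many exceptions. The second part uses an entropy decrement in the spirit of \cite{Ta}. We prove everything that we need from these methods.

\section{Structure of this paper}
Section \ref{NOT} fixes notation. In Section \ref{SLICE} we define the slice dimension and use it to bound sets of slopes. Section \ref{SAT} contains an inverse theorem for entropy, which we apply in Section \ref{RAT} to relate large slices to rational subspaces. The nested simplices appear in Section \ref{NEST}. Theorems \ref{FINITE} and \ref{EVERY} are proved in Section \ref{PROOFS}, and their limitations are discussed in Section \ref{REM}.

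\section{Notation}\label{NOT}

\subsection{Dimensions}
For a bounded set $F$, let $N(F,\delta)$ be the least number of cubes of side $\delta$ covering $F$. We write $\Haus$ and $\ubox$ for the Hausdorff and upper box dimensions. The packing dimension $\Pack F$ is the infimum of $\sup_i\ubox F_i$ over countable covers of $F$ by bounded sets $F_i$. It is countably stable, and a subset of $\R$ of packing dimension less than one is Lebesgue null. See \cite{Fa}.

\subsection{Invariant sets}
A \emph{$b$-set} is a nonempty set $X\subset\R^d$ with $X+\Z^d=X$ and $bX\subset X$. If $A\subset[0,1]$ is closed and $\times b$ invariant modulo $1$, then $\tilde A=A+\Z$ is a closed $b$-set, and $\Haus A=\ubox A$ by \cite[Proposition III.1]{Fu1}.

\subsection{Subspaces}
Subspaces are linear. A subspace of $\R^d$ is \emph{rational} if it is spanned by integer vectors. We write $\pi_U$ for the orthogonal projection with kernel $U$. A function \emph{varies by at most $\delta$} on $Z$ if the image of $Z$ has diameter at most $\delta$. Every finite spanning set of a vector space contains a basis in which all its members have coordinates in $[-1,1]$: choose a basis of largest determinant and apply Cramer's rule. We call it a \emph{maximal basis}.

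\subsection{Entropy}
Logarithms are to base $p$. For $x\in\R^d$ we put $[x]_n=p^{-n}\lfloor p^nx\rfloor$, coordinatewise. We write $H$ and $I$ for the entropy and mutual information of finitely valued random variables. We write $\alpha\approx\beta$ if each of $\alpha,\beta$ determines the other up to $O(1)$ possibilities. Replacing $\alpha$ by $\beta$ then changes entropies and mutual informations by $O(1)$. We will use Pinsker's inequality in the following form: conditioning on $\alpha=a$ changes the law of $\beta$ by $O\big((I(\alpha;\beta)/\mathbb{P}(\alpha=a))^{1/2}\big)$ in total variation. Finally, if $f(T+1)-f(T)=O(1)$, then
\begin{equation}\label{TEL}
\sum_{T=0}^{n-\ell}\big(f(T+\ell)-f(T)\big)=\ell\big(f(n)-f(0)\big)+O(\ell^2).
\end{equation}

\section{Slices and multipoles}\label{SLICE}

In this section and in Section \ref{RAT}, $X\subset\R^d$ is a $p$-set, $Y\subset\R^d$ is a $q$-set and $K=X\times Y$. Implied constants may depend on $p,q,d$.

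\subsection{The slice dimension}
Given $u\in[1,q]$, put $u_0=u$ and $\kappa(0)=0$. For $t\ge1$, let $\kappa(t)\ge0$ be the integer for which
\[
u_t=up^tq^{-\kappa(t)}\in[1,q).
\]
Modulo $1$, the numbers $\log_qu_t$ form an orbit of an irrational rotation. The map $\Phi_t(x,y)=(p^tx,q^{\kappa(t)}y)$ sends $K$ into $K$ and multiplies distances by $p^t$, up to a factor $q$. If $(x',y')=\Phi_t(x,y)$, then $x'-u_ty'=p^t(x-uy)$.

For a subspace $U\subset\R^d$ define
\[
F_n(U)=\max_Z\log N(Z,p^{-n}).
\]
Here $Z$ ranges over the subsets of $K$ of diameter at most $1$ on which $\pi_U(x-uy)$ varies by at most $p^{-n}$, for some $u\in[1,q]$ depending on $Z$.

\begin{lma}\label{BASIC}
\leavevmode
\begin{enumerate}
\item Let $u\in[1,q]$. If $Z\subset K$ has diameter at most $Cp^{-t}$ and $\pi_U(x-uy)$ varies by at most $Cp^{-t-n}$ on $Z$, then $\log N(Z,p^{-t-n})\le F_n(U)+O_C(1)$.
\item The limit $\Lambda(U)=\lim_nF_n(U)/n$ exists, and $F_n(U)\ge\Lambda(U)n-O(1)$.
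\item If $\Lambda<\lambda$ on a compact family of subspaces, then there is $\gamma>0$ such that $F_n\le(\lambda-\gamma)n$ on the whole family for all large $n$.
\end{enumerate}
\end{lma}

\begin{proof}
For (1), split $\Phi_t(Z)$ into $O_C(1)$ sets allowed in the definition of $F_n(U)$. Applying (1) to each cube of a cover gives $F_{t+n}(U)\le F_t(U)+F_n(U)+O(1)$, and (2) follows by subadditivity. By (1) with $t=0$, we also have $F_n(U')\le F_n(U)+O(1)$ whenever $\|\pi_U-\pi_{U'}\|\le p^{-n}$. Hence
\[
\limsup_{N\to\infty}\ \sup_{\|\pi_U-\pi_{U'}\|\le p^{-n}}\frac{F_N(U')}{N}\le\frac{F_n(U)+O(1)}{n}.
\]
If $\Lambda(U)<\lambda$, the right side is less than $\lambda$ for some $n$. Now (3) follows by taking a finite subcover.
\end{proof}

\subsection{Sets of slopes}
For a subspace $Q\subset\R^d$, let $\mathcal Z(K,Q)$ be the set of $(x,y)\in K$ such that $y\notin Q$ and $x-uy\in Q$ for some $u\in[1,q]$. This $u$ is unique, and we call it the \emph{slope} of $(x,y)$.

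\begin{lma}\label{CONE}
For every $\epsilon>0$, each $(x^*,y^*)\in\mathcal Z(K,Q)$ has a neighbourhood in $\mathcal Z(K,Q)$ whose set of slopes has upper box dimension at most $\Lambda(Q+\R y^*)+\epsilon$. Consequently, for $\lambda\geq0$, the slopes of the points with $\Lambda(Q+\R y)\le\lambda$ form a set of packing dimension at most $\lambda$.
\end{lma}

\begin{proof}
Put $U=Q+\R y^*$, and let $Z$ be the part of $\mathcal Z(K,Q)$ within distance $p^{-n}$ of $(x^*,y^*)$, with $n$ large. Constants in this proof may depend on $(x^*,y^*)$ but not on $n$. The slope equals $\langle\pi_Qx,\pi_Qy\rangle/|\pi_Qy|^2$, so it is $O(1)$-Lipschitz on $Z$. If $(x,y),(x',y')\in Z$ have slopes $u,u'$ and lie in one cube of side $p^{-t}$, then
\[
\pi_U(x'-uy')=(u'-u)\,\pi_U(y'-y^*)=O(p^{-t-n}).
\]
By Lemma \ref{BASIC}(1), the part of $Z$ in this cube is covered by $p^{F_n(U)+O(1)}$ cubes of side $p^{-t-n}$. Iterating gives $\ubox Z\le(F_n(U)+O(1))/n$, which proves the first claim. The second follows by taking a countable subcover and then letting $\epsilon\to0$.
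\end{proof}

\section{Entropy and saturation}\label{SAT}

Suppose that a random vector $\xi$ is nearly independent both of $\eta$ and of $\xi+\eta$. Then at the scales where $\xi$ has entropy, $\eta$ must be spread along a line. The next lemma is a form of Hochman's inverse theorem \cite{Ho1,Ho2} which allows $\xi$ and $\eta$ to be slightly dependent.

\begin{lma}\label{INV}
Let $c>0$ and $d,L\ge1$. There is $\delta>0$ such that the following holds for all large $n$. Let $\xi,\eta$ be finitely valued random vectors in $\R^d$, and let $G$ be a finitely valued random variable which determines $[\xi]_0$. Suppose that
\[
H([\xi]_n\mid G)\ge cn,\qquad I([\xi]_n;[\eta]_n\mid G)+I([\xi]_n;[\xi+\eta]_n\mid G)\le\delta n .
\]
Put $G_T=(G,[\xi]_T)$. Then for $L\le T\le n$ there are random subspaces $V_T$ of dimension $0$ or $1$, with $V_T$ determined by $G_T$, such that $\sum_T\E\dim V_T\ge cn/(4d)$ and
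\[
H\big([\pi_{V_T}\eta]_T\mid[\eta]_{T-L},G_T\big)\le H\big([\eta]_T\mid[\eta]_{T-L},G_T\big)-L\,\E\dim V_T+O(1).
\]
The implied constant depends only on $d$ and $p$.
\end{lma}

\begin{proof}
Fix an integer $\ell_0>2(d+2)/c$. We choose $\ell$ large in terms of $L$ and $\ell_0$, then $\delta$ small, and then $n$ large. Give each pair $(T,g)$ the weight $\mathbb{P}(G_T=g)$. Call it \emph{good} if $L\le T\le n-\ell$ and, conditionally on $G_T=g$,
\[
H([\xi]_{T+\ell_0})\ge c\ell_0/2,\qquad I([\xi]_{T+\ell};[\eta]_n)+I([\xi]_{T+\ell};[\xi+\eta]_n)\le\sqrt\delta .
\]
The first quantity is at most $d\ell_0$, and by \eqref{TEL} its weighted sum over $T\le n-\ell_0$ is at least $c\ell_0n-O(\ell_0^2)$. So the first condition holds for pairs of total weight at least $cn/(2d)-O(\ell_0)$. By the chain rule and \eqref{TEL}, the weighted sum of the second quantity over $T\le n-\ell$ is at most $\ell\delta n+O(\ell^2)$. By Markov's inequality, the good pairs have total weight at least $cn/(4d)$.

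For the other pairs we put $V_T=\{0\}$. Now fix a good pair and condition on $G_T=g$. It suffices to find a line $V$ with
\begin{equation}\label{GOAL}
H([\pi_V\eta]_T\mid[\eta]_{T-L})\le H([\eta]_T\mid[\eta]_{T-L})-L+O(1).
\end{equation}

Put $\beta=p^{-d\ell_0}/(d\ell_0)$. There are two grid cubes of side $p^{-T-\ell_0}$ with disjoint closures, each containing $\xi$ with probability at least $\beta$. Indeed, otherwise at most $2^d$ cubes have probability at least $\beta$, while the others have total probability at most $1/(d\ell_0)$. This would give $H([\xi]_{T+\ell_0})\le d+2$, a contradiction. Therefore $[\xi]_{T+\ell}$ has two values $a,a'$, each of probability at least $\beta p^{-d\ell}$, whose difference $w=a-a'$ satisfies
\[
p^{-T-\ell_0}\le|w|\le\sqrt d\,p^{-T}.
\]
We take $V=\R w$.

Let $\zeta$ be uniform on $[0,p^{-T})^d$ and independent of everything else. Moving a random vector by $O(p^{-T-\ell})$ changes the law of its sum with $\zeta$ by $O(p^{-\ell})$ in total variation. For small $\delta$, Pinsker's inequality shows that conditioning on $[\xi]_{T+\ell}=a$ changes the laws of $[\eta]_n$ and $[\xi+\eta]_n$ by at most $p^{-\ell}$. On this event, $[\xi+\eta]_n=a+[\eta]_n+O(p^{-T-\ell})$. It follows that the laws of $\xi+\eta+\zeta$ and $a+\eta+\zeta$ differ by $O(p^{-\ell})$. The same holds for $a'$. Thus translation by $w$ changes the law of $\eta+\zeta$ by $O(p^{-\ell})$.

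Let $j$ be an independent uniform integer in $[0,p^{L-T}/|w|]$, and put $\eta^*=\eta+\zeta+jw$. The laws of $\eta^*$ and $\eta+\zeta$ differ by $O(p^{L+\ell_0-\ell})$, which is at most $1/L$ for large $\ell$. For a bounded random vector $z$ write
\[
\mathcal H(z)=H\big([z]_T\mid[z]_{T-L},[\pi_Vz]_T\big).
\]
Given $\eta+\zeta$, the vector $\pi_V\eta^*$ is constant, $[\eta^*]_{T-L}$ takes $O(1)$ values, and each value of $[\eta^*]_T$ has probability $O(p^{-L})$. Since conditioning lowers entropy, $\mathcal H(\eta^*)\ge L-O(1)$. Now couple $\eta^*$ and $\eta+\zeta$ so that they agree outside an event of probability at most $1/L$. Revealing whether this event occurs costs entropy at most $1$, and the event contributes at most $dL/L=d$. Hence $\mathcal H(\eta+\zeta)\ge\mathcal H(\eta^*)-d-1$. As $\zeta=O(p^{-T})$, we conclude that $\mathcal H(\eta)\ge L-O(1)$. Since $[\eta]_T$ determines $[\pi_V\eta]_T$ up to $O(1)$ possibilities, the chain rule gives \eqref{GOAL}.
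\end{proof}

\section{Irrational rotations and rational subspaces}\label{RAT}

We return to $K=X\times Y$.

\begin{defn}
A nonnegative function $\tau$ on the subspaces of $\R^d$ is a \emph{profile} for $K$ if there is a constant $C$ with the following property. Whenever $V$ is a subspace, $0<\delta\le1$, and $Z\subset K$ is a set of diameter at most $1$ on which both $\pi_Vx$ and $\pi_Vy$ vary by at most $\delta$, we have $N(Z,\delta)\le C\delta^{-\tau(V)}$.

A subspace $U$ is \emph{stable} if $\Lambda(U+V)<\Lambda(U)+1$ for every line $V\subset U^\perp$.
\end{defn}

Every subspace $U_0$ lies in a stable subspace $U$ with
\begin{equation}\label{ENL}
\Lambda(U_0)\le\Lambda(U)-(\dim U-\dim U_0).
\end{equation}
Indeed, take $U$ of largest dimension among the subspaces containing $U_0$ which satisfy \eqref{ENL}. The aim of this section is the following result.

\begin{prop}\label{KEY}
Let $\tau$ be a profile for $K$ and let $U$ be stable. If $U$ is rational, then $\Lambda(U)\le\tau(U)$. If $U$ is not rational, then $\Lambda(U)\le\sup\{\tau(V):\dim V<\dim U\}$.
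\end{prop}

Put $C_0=(q+1)\sqrt d$. Let $R_r$ be the span of the vectors $e\in\Z^d$ with $|e|\le C_0p^r$ and $|\pi_Ue|\le C_0p^{-3dr}$. We call these vectors the generators of $R_r$.

\begin{lma}\label{DIO}
If $U$ is rational, then $R_r\subset U$ for all large $r$. Otherwise $\dim R_r<\dim U$ for infinitely many $r$.
\end{lma}

\begin{proof}
If $U$ is rational, then $\pi_U\Z^d$ is discrete, which gives the first claim. In general let $k=\dim U$. The exterior product of any $k+1$ generators of $R_r$ or $R_{r+1}$ is integral and has norm $O(p^{kr-3dr})$, so it vanishes for large $r$. Thus $\dim(R_r+R_{r+1})\le k$. Suppose that $\dim R_r=k$ for all large $r$. Then $R_r$ is eventually equal to a fixed rational subspace $R$. By Cramer's rule, a fixed $z\in R$ is a combination of $k$ independent generators of $R_r$ with coefficients $O(p^{kr}|z|)$. So $|\pi_Uz|=O(p^{kr-3dr}|z|)$ for all large $r$, and $z\in U$. Hence $U=R$ is rational.
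\end{proof}

\begin{proof}[Proof of Proposition \ref{KEY}]
The case $U=\R^d$ follows from the definitions, so assume $U\neq\R^d$. Write $\pi=\pi_U$ and $\Lambda=\Lambda(U)$, and use orthonormal coordinates on $U^\perp$. Let $\tau_0$ be the claimed bound, and suppose that $\Lambda>\tau_0$.

\medskip\noindent\emph{Step 1: magnifying an extremal slice.}
By Lemma \ref{BASIC}(2) and periodicity, for each $N$ there are $u\in[1,q]$ and a finitely valued random point $\omega=(x,y)$ of $K\cap[0,1)^{2d}$ such that $H([\omega]_N)\ge\Lambda N-O(1)$ and $\pi(x-uy)$ varies by at most $p^{-N}$. Let $\omega_t=(x_t,y_t)\in K\cap[0,1)^{2d}$ be the reduction of $\Phi_t(\omega)$ modulo $1$, and put
\[
z_t=\pi(x_t-u_ty_t),\qquad B_{t,n}=\big(\lfloor p^nx_t\rfloor,\lfloor q^{\kappa(t+n)-\kappa(t)}y_t\rfloor\big)\in\Z^d\times\Z^d .
\]
Thus $B_{t,n}$ records the digits of $\omega$ between the times $t$ and $t+n$. We have $B_{t,n}\approx[\omega_t]_n$, and $B_{t,r+n}$ carries the same information as the pair $(B_{t,r},B_{t+r,n})$. Moreover,
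\begin{equation}\label{CONV}
p^rz_t=\pi(e-u_{t+r}f)+z_{t+r},\qquad\text{where }(e,f)=B_{t,r}.
\end{equation}

From now on $t$ is uniform on $\{0,\dots,N-1\}$ and independent of $\omega$, and \emph{all entropies and informations are conditional on $t$}. We let $N\to\infty$ along a subsequence for which the limits
\[
a(n)=\lim_NH(B_{t,n}),\qquad b(n)=\lim_NH([z_t]_n)
\]
exist for every $n$. They do not change if $t$ is shifted by a constant. So $a$ is subadditive, and $a(n)=hn+o(n)$ for some $h$.

Since $B_{t,n}$ determines $[z_t]_n$ up to $O(1)$ possibilities,
\[
H(B_{t,n})-H([z_t]_n)=H(B_{t,n}\mid[z_t]_n)+O(1).
\]
The right side is at most $F_n(U)+O(1)$. On the other hand, $z_0$ varies by at most $p^{-N}$, so \eqref{CONV} shows that $B_{0,t}$ determines $[z_t]_n$ up to $O(1)$ possibilities when $t\le N-n$. Using \eqref{TEL}, we get
\[
H(B_{t,n}\mid[z_t]_n)\ge H(B_{t,n}\mid B_{0,t})-O(1+n^2/N)\ge\Lambda n-O(1+n^2/N).
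\]
Therefore
\begin{equation}\label{RATES}
a(n)=hn+o(n),\qquad b(n)=(h-\Lambda)n+o(n).
\end{equation}

\medskip\noindent\emph{Step 2: near independence.}
Let $r$ be a large integer satisfying the conclusion of Lemma \ref{DIO}, and put $n=6dr$. The notation $o(r)$ refers to letting first $N\to\infty$ and then $r\to\infty$. Put
\[
B=B_{t,r}=(e,f),\quad \xi=\pi(e-u_{t+r}f),\quad \eta=z_{t+r},\quad \omega'=\omega_{t+r},\quad G=(t,[\xi]_0).
\]
By \eqref{CONV}, $\xi+\eta=p^rz_t$. As $\eta$ is bounded, $[\xi]_0\approx[z_t]_r$. By \eqref{RATES},
\begin{equation}\label{IND}
I(B;[\omega']_n)=a(r)+a(n)-a(r+n)+o(r)=o(r).
\end{equation}
Hence $I(B;[\eta]_n)=o(r)$. Given $t$, the vector $\xi$ is a function of $B$, so $I([\xi]_n;[\eta]_n\mid G)=o(r)$. Also,
\begin{align*}
I([\xi]_n;[\xi+\eta]_n\mid G)&\le H([\xi+\eta]_n\mid[\xi]_0)-H([\xi+\eta]_n\mid B)\\
&=H([z_t]_{r+n}\mid[z_t]_r)-H([\eta]_n\mid B)+O(1)\\
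&=b(r+n)-b(r)-b(n)+o(r)=o(r).
\end{align*}

\medskip\noindent\emph{Step 3: separation.}
Let $\Omega$ be the set of $u'\in[1,q]$ for which there are $e',f'\in\Z^d$ with
\[
|e'|,|f'|\le C_0p^r,\qquad|\pi f'|>p^{-3dr},\qquad|\pi(e'-u'f')|\le\sqrt d\,p^{-n}.
\]
This set does not depend on $N$, and it is a union of $O(p^{2dr})$ intervals of length $O(p^{-3dr})$. Orbits of an irrational rotation equidistribute uniformly in the starting point. So $\mathbb{P}(u_{t+r}\in\Omega)=O(p^{-dr})$ for large $N$.

Fix $t$ with $u_{t+r}\notin\Omega$. Suppose that two values of $B$ give the same $[\xi]_n$, and let $(e',f')$ be their difference. Then $|\pi f'|\le p^{-3dr}$ and so $|\pi e'|\le C_0p^{-3dr}$. Thus $e',f'\in R_r$. It follows that, given $[\xi]_n$, the point $\omega_t$ lies within $O(p^{-r})$ of a translate of $R_r\times R_r$. We apply the profile, with $V=U$ if $U$ is rational and with $V=R_r$ otherwise. It shows that $B$ has $O(p^{\tau_0r})$ possible values. For the remaining $t$ we use the trivial bound $O(p^{2dr})$. Hence $H(B\mid[\xi]_n)\le\tau_0r+o(r)$. By Step 1, $H(B\mid[\xi]_0)=\Lambda r+o(r)$. Therefore
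\[
H([\xi]_n\mid G)=H(B\mid[\xi]_0)-H(B\mid[\xi]_n)\ge cn,\qquad c=\frac{\Lambda-\tau_0}{12d},
\]
once $r$ and then $N$ are large.

\medskip\noindent\emph{Step 4: the contradiction.}
By stability and Lemma \ref{BASIC}(3), there is $\gamma>0$ such that $F_L(U+V)\le(\Lambda+1-\gamma)L$ for all lines $V\subset U^\perp$ and all large $L$. Put $\epsilon=\gamma c/(16d)$. Fix $L$ so large that this bound holds, that $F_L(U)\le(\Lambda+\epsilon)L$, and that the $O(1)$ terms below add up to at most $\epsilon L$.

By Steps 2 and 3, Lemma \ref{INV} applies in $U^\perp$ when $r$ and $N$ are large. Let $V_T\subset U^\perp$ be the resulting subspaces. The pair $(t,B)$ determines $G_T$. Given $t$, the variable $[\omega']_{T-L}$ determines $[\eta]_{T-L}$ up to $O(1)$ possibilities. We first reveal $[\pi_{V_T}\eta]_T$ and then apply Lemma \ref{BASIC}(1) to the subspace $U+V_T$. This gives
\begin{align*}
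H([\omega']_T\mid[\omega']_{T-L},B)&\le H([\pi_{V_T}\eta]_T\mid[\eta]_{T-L},G_T)+\E F_L(U+V_T)+O(1)\\
&\le H([\eta]_T\mid[\eta]_{T-L})+(\Lambda+2\epsilon-\gamma\,\E\dim V_T)L .
\end{align*}
Sum over $L\le T\le n$, use \eqref{TEL} and divide by $L$. Since $\gamma\sum_T\E\dim V_T\ge4\epsilon n$, we obtain
\[
H([\omega']_n\mid B)\le H([\eta]_n)+(\Lambda-2\epsilon)n+O(L).
\]
By \eqref{RATES} and \eqref{IND}, the left side is $hn+o(r)$ and the right side is $(h-2\epsilon)n+o(r)$. This is a contradiction.
\end{proof}

\begin{cor}\label{DICH}
Suppose that $V\mapsto\sigma\dim V$ is a profile for $K$, where $\sigma<1$.
\begin{enumerate}
\item Every line $U_0$ satisfies $\Lambda(U_0)\le\sigma$.
\item Every plane $U_0$ with $\Lambda(U_0)>\sigma$ lies in a rational subspace of dimension at most $2/(1-\sigma)$.
\end{enumerate}
\end{cor}

\begin{proof}
Take a stable $U\supset U_0$ satisfying \eqref{ENL}, and let $k=\dim U$. For a line, Proposition \ref{KEY} gives $\Lambda(U_0)\le\sigma k-(k-1)\le\sigma$. For a plane, if $U$ is not rational it gives $\Lambda(U_0)\le\sigma(k-1)-(k-2)\le\sigma$. So in (2) the subspace $U$ is rational, and $0\le\Lambda(U_0)\le\sigma k-(k-2)$ bounds $k$.
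\end{proof}

\section{Nested simplices}\label{NEST}

Fix $\sigma>s$. The set $\tilde A_p^m\times\tilde A_q^m$ has the profile $\sigma\dim V$. To see this, choose a maximal basis among the coordinate functions restricted to $V$. On a set $Z$ as in the definition of a profile, knowing these $\dim V$ coordinates of $x$ and $y$ to within $\delta$ determines $(x,y)$ to within $O(\delta)$. Each pair of coordinates $(x_j,y_j)$ has $O(\delta^{-\sigma})$ possibilities.

Passing to the differences $x_j-x_i$, for a fixed $i$, removes translations. The same count then gives only the profile $\sigma(\dim V+1)$, because the base point $(x_i,y_i)$ must also be specified. We now show that the base point costs nothing when many differences depend on few parameters.

\begin{lma}\label{SIMPLEX}
Let $g,\ell\ge1$ and $\theta>0$. There is $m$ with the following property. For any distinct points $\phi_1,\dots,\phi_m$ of a real vector space of dimension at most $g$, there are an index $i$ and index sets $S_1,\dots,S_\ell$ such that
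\begin{enumerate}
\item the sets $\mathcal B_a=\{\phi_j-\phi_i:j\in S_a\}$ are bases of the same nonzero subspace;
\item for $a<\ell$, the coordinates in $\mathcal B_a$ of any vector of $\mathcal B_{a+1}$ have absolute values summing to at most $\theta$.
\end{enumerate}
\end{lma}

\begin{proof}
Put $\theta'=\theta/(2g)$, and let $\Gamma_1$ be the set of all the points. Given $\Gamma_a$, the convex hull $C_a$ of $\Gamma_a-\Gamma_a$ is the unit ball of a norm on its span. By comparing volumes, $\Gamma_a$ splits into at most $(1+4/\theta')^g$ parts of diameter at most $\theta'$ in this norm. Let $\Gamma_{a+1}$ be a largest part. If $m\ge2(1+4/\theta')^{g^2\ell}$, we obtain sets $\Gamma_1\supset\dots\supset\Gamma_{g\ell}$ with at least two points each. The spans of the $C_a$ are nonzero and decreasing, so $\ell$ consecutive ones coincide.

Pick $\phi_i\in\Gamma_{g\ell}$. For each of these $\ell$ indices $a$, take a maximal basis in $\Gamma_a-\phi_i$. In this basis every vector of $C_a$ has coordinates in $[-2,2]$. Since $\Gamma_{a+1}-\phi_i\subset\theta'C_a$, the lemma follows after renumbering.
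\end{proof}

\begin{prop}\label{FREE}
For every $g\geq1$ there is $m$ with the following property. Let $U\subset\R^m$ be a subspace of dimension at most $g$ containing a vector with distinct coordinates. Then there are an index $i$ and a nonempty index set $S\not\ni i$ such that, with $\psi(x)=(x_j-x_i)_{j\in S}$, the set $\psi(\tilde A_p^m)\times\psi(\tilde A_q^m)$ has the profile
\[
\tau(V)=\begin{cases}\sigma\dim V&\text{if }V\subset\psi(U),\\ \sigma(\dim V+1)&\text{otherwise.}\end{cases}
\]
\end{prop}

\begin{proof}
Let $\ell$ be large in terms of $g,\sigma,A_p,A_q$, and take $m$ from Lemma \ref{SIMPLEX} with $\theta=(pq)^{-\ell}$. The coordinate functions are distinct points of the dual of $U$. Apply the lemma to them, and let $S=\bigcup_aS_a$. For $z\in\R^S$ put $\|z\|_a=\max_{j\in S_a}|z_j|$. Each $\|\cdot\|_a$ is a norm on $\psi(U)$, and
\begin{equation}\label{NORMS}
\|z\|_{a+1}\le(pq)^{-\ell}\|z\|_a\qquad(z\in\psi(U)).
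\end{equation}
The second case of the profile was explained above, and $V=\{0\}$ is trivial. So let $V\subset\psi(U)$ have dimension $k\ge1$. We treat the two factors separately.

Let $n$ be a multiple of $\ell$. Let $Z\subset\psi(\tilde A_p^m)$ have diameter at most $1$, and suppose that $\pi_V$ varies by at most $p^{-n}$ on $Z$. Choose a finitely valued random $x\in\tilde A_p^m$ with $\psi(x)\in Z$ and $H([\psi(x)]_n)\ge\log N(Z,p^{-n})$. For each $a$, the coordinates in $S_a$ span the dual of $V$. Let $S_a'\subset S_a$ index a maximal basis among them, and put
\[
P_{a,t}=\big([x_j-x_i]_t\big)_{j\in S_a'}.
\]
The difference of two points of $Z$ lies within $p^{-n}$ of some $z\in V$. If the two points give the same $P_{a,t}$, where $t\le n$, then $\|z\|_a\le2kp^{-t}$. Together with \eqref{NORMS}, this gives
\begin{align}
H(P_{a,n}\mid P_{a,0})&\ge\log N(Z,p^{-n})-O_U(1),\label{ALL}\\
H(P_{a+1,t+\ell}\mid P_{a,t})&=O_g(1)\qquad(a<\ell,\ t+\ell\le n).\label{AHEAD}
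\end{align}
The constants written $O_g(1)$ do not depend on $\ell$, $m$ or $U$.

Fix $t\le n-\ell$. Let $D=[p^tx_i\bmod1]_\ell$ be the block of $\ell$ digits of the base point after time $t$, so that $H(D)\le\ell$. Given $P_{a,t}$ and $D$, each $p^t(x_j-x_i)$ with $j\in S'_a$ lies in a known unit interval, and within $p^{-\ell}$ of a known translate of $\tilde A_p$. Therefore
\begin{equation}\label{BLOCK}
H(P_{a,t+\ell}\mid P_{a,t})\le k\log N(A_p,p^{-\ell})+O_g(1)+I_a,
\end{equation}
where
\[
I_a=I(D;P_{a,t+\ell}\mid P_{a,t})=H(D\mid P_{a,t})-H(D\mid P_{a,t+\ell}).
\]
By \eqref{AHEAD}, $H(D\mid P_{a,t})\le H(D\mid P_{a+1,t+\ell})+O_g(1)$ for $a<\ell$. So the sum of the $I_a$ telescopes, and
\[
\sum_{a=1}^\ell I_a\le H(D)+O_g(\ell)=O_g(\ell).
\]
Now average \eqref{BLOCK} over $a$, sum over $t=0,\ell,\dots,n-\ell$, and use \eqref{ALL}. We get
\[
\log N(Z,p^{-n})\le kn\,\frac{\log N(A_p,p^{-\ell})+O_g(1)}{\ell}+O_U(1).
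\]
For large $\ell$ the fraction is at most $\Haus A_p+(\sigma-s)/2$. Passing to intermediate scales $\delta$ changes only the constant. The same argument works in base $q$, and multiplying the two bounds proves the proposition.
\end{proof}

\section{Typical slopes and all slopes}\label{PROOFS}

Fix $\sigma\in(s,1)$, put $g=\lfloor2/(1-\sigma)\rfloor$, and take $m$ from Proposition \ref{FREE}. It is enough to consider $u>0$, since for $u<0$ we can replace $A_q$ by the invariant set $(-\tilde A_q)\cap[0,1]$. Let $K=\tilde A_p^m\times\tilde A_q^m$. A \emph{multipole} is a point $(x,y)\in\mathcal Z(K,\R\one)$ such that $y$ has distinct coordinates.

\subsection{Typical slopes}
\begin{proof}[Proof of Theorem \ref{FINITE}]
Let $E$ be the set of $u>0$ such that $\tilde A_p\cap(u\tilde A_q+v)$ has at least $m$ points for some $v$. By invariance, $pE\subset E$ and $q^{-1}E\subset E$. So $E$ is covered by countably many dilates of $E\cap[1,q]$, which is the set of slopes of multipoles.

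By Lemma \ref{CONE}, the slopes of the multipoles with $\Lambda(\R\one+\R y)\le\sigma$ have packing dimension at most $\sigma$. For any other multipole, Corollary \ref{DICH}(2) gives a rational subspace $U$ of dimension at most $g$ which contains $\one$ and $y$, and hence also $x$. There are countably many such $U$. So it suffices to fix one of them and bound the slopes of the multipoles in $U\times U$.

Let $\psi:\R^m\to\R^S$ be given by Proposition \ref{FREE}. The subspace $\psi(U)$ is rational. Choose linear coordinates on it in which the lattice $\psi(U)\cap\Z^S$ becomes $\Z^d$. Then
\[
K'=\big(\psi(\tilde A_p^m)\cap\psi(U)\big)\times\big(\psi(\tilde A_q^m)\cap\psi(U)\big)
\]
is the product of a $p$-set and a $q$-set in $\R^d$, and it has the profile $\sigma\dim V$. By Corollary \ref{DICH}(1) and Lemma \ref{CONE}, the slopes of $\mathcal Z(K',\{0\})$ have packing dimension at most $\sigma$. Finally, if $(x,y)\in U\times U$ is a multipole of slope $u$, then $\psi(x)=u\psi(y)$ and $\psi(y)\ne0$. So $u$ is the slope of a point of $\mathcal Z(K',\{0\})$. Hence $\Pack E\le\sigma$.
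\end{proof}

\subsection{All slopes}
We now count the visits of a rotation to a small set, as Yu did for dipoles in \cite[Sections 5 and 6]{Yu}.

\begin{proof}[Proof of Theorem \ref{EVERY}]
Choose an integer $k_0$ with $p^{k_0}\rho\ge1$. Let $\mathcal M$ be the set of multipoles with $x_1,y_1\in[0,1]$ and $1\le|x_i-x_j|\le p^{k_0}$ for all $i\ne j$. It is compact, and so is its set of slopes $\Delta$. By Theorem \ref{FINITE}, $\Delta$ is Lebesgue null.

Let $t\in W_{m,\rho}(l_{u,v})$, with witnessing points $x_j=uy_j+v$, where $y_j\in A_q$. Since $A_q\subset[0,1]$, we have $u\ge\rho p^{-t}$. So there is an integer $\kappa\ge0$ with $u'=up^{t+k_0}q^{-\kappa}\in[1,q)$. After translating each component by an integer multiple of $\one$, the point $(p^{t+k_0}x,q^\kappa y)$ lies in $\mathcal M$ and has slope $u'$. Put $\alpha=\log_qp$, and let $\Delta'$ be the image of $\log_q\Delta$ in $\R/\Z$. We have shown that
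\begin{equation}\label{HIT}
\log_qu+(t+k_0)\alpha\in\Delta'\pmod1 .
\end{equation}
The indicator of the compact null set $\Delta'$ lies below continuous functions of arbitrarily small integral. Ergodic averages of continuous functions under an irrational rotation converge uniformly. So \eqref{HIT} holds for $o(N)$ of any $N$ consecutive integers $t$, uniformly in $u$. This proves the first assertion.

Now suppose that $s<2/3$, and choose $\sigma$ with $\max\{s,1/2\}<\sigma<2/3$. We claim that
\begin{equation}\label{BOX}
\ubox\Delta\le3\sigma-1<1 .
\end{equation}
Let $(x^*,y^*)\in\mathcal M$. Apply Proposition \ref{FREE} to $\R\one+\R y^*$, and compute $\Lambda$ for $K''=\psi(\tilde A_p^m)\times\psi(\tilde A_q^m)$. Let $U_0=\R\psi(y^*)$, and take a stable $U\supset U_0$ satisfying \eqref{ENL}, of dimension $k$. If $k=1$, Proposition \ref{KEY} gives $\Lambda(U_0)\le\sigma\le3\sigma-1$. If $k\ge2$, it gives
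\[
\Lambda(U_0)\le\sigma(k+1)-(k-1)\le3\sigma-1 .
\]
The map $(x,y)\mapsto(\psi(x),\psi(y))$ sends $\mathcal M$ continuously into $\mathcal Z(K'',\{0\})$ and preserves slopes. By Lemma \ref{CONE}, for each $\epsilon>0$ the slopes of some neighbourhood of $(x^*,y^*)$ in $\mathcal M$ have upper box dimension at most $3\sigma-1+\epsilon$. Compactness gives \eqref{BOX}.

By Baker's theorem \cite[Theorem 3.1]{Ba}, $\alpha$ has finite irrationality exponent. So there is $c_0=c_0(p,q)>0$ such that any $N$ consecutive points of an orbit of the rotation by $\alpha$ have discrepancy $O(N^{-c_0})$; see \cite[Chapter 2, Theorem 3.2]{KN}. Fix $\lambda\in(3\sigma-1,1)$, and cover $\Delta'$ by $O(N^{c_0\lambda})$ arcs of length $N^{-c_0}$. Each arc contains $O(N^{1-c_0})$ of the $N$ points. This proves the second assertion, with $c=c_0(1-\lambda)$.
\end{proof}

\subsection{Sparseness near a point}\label{PINNED}
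We check that Theorem \ref{EVERY} implies Theorem \ref{YU}(2). Suppose that $W(l_{u,v},a)$ has $2m$ elements in $[k+1,k+L]$. Keep every second one. The corresponding $m$ points have mutual distances in $[p^{-k-L-2},p^{-k}]$, so $k\in W_{m,\rho}(l_{u,v})$ with $\rho=p^{-L-2}$. Now cut $N$ consecutive integers into blocks of length $L$. Only $o(N)$ blocks contain $2m$ elements of $W(l_{u,v},a)$, so the total number of elements is at most $2mN/L+o(N)$. Since $L$ is arbitrary, it is $o(N)$.

\section{Further remarks and problems}\label{REM}

\subsection{The hypotheses}
Both theorems fail at $s=1$, as is shown by $A_p=[0,1]$ and $A_q=\{0\}\cup\{q^{-k}:k\ge1\}$. Also, $m=2$ is not enough in Theorem \ref{FINITE}. Take $A_2=\{0,1/2\}$ and let $A_3$ be the middle-third Cantor set. Since $A_3-A_3=[-1,1]$, every slope with $|u|\ge1/2$ admits an intersection with two points.

\subsection{The exceptional slopes}
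It is natural to ask whether $\#l_{u,v}$ is bounded over all $u\neq0$ and $v$ when $s<1$. We cannot decide this. Erd\H{o}s \cite{Er} conjectured that only finitely many powers of $2$ omit the digit $2$ in base $3$, and Lagarias \cite{La} related this open problem to intersections of Cantor sets. It already stands in the way of a weaker improvement.

Let $A_3$ be the set of numbers in $[0,1]$ with all ternary digits in $\{0,1\}$. Let $A_2$ be the set of numbers with a binary expansion in which any two ones are separated by at least $L$ zeros. For large $L$ we have $\Haus A_2>0$ and $s<1$. Suppose that $2^{n_1}<\dots<2^{n_m}=2^n$ all omit the ternary digit $2$. For every nonzero $a\in A_2$, the $m$ points
\[
a2^{n_j-n}=a(3/2)^n\cdot2^{n_j}3^{-n}
\]
lie in $A_2\cap uA_3$, where $u=a(3/2)^n$. So the set of slopes in Theorem \ref{FINITE} has dimension at least $\Haus A_2$. Any bound below $\Haus A_2$, for a single value of $m$, would therefore prove Erd\H{o}s's finiteness conjecture.

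Two more modest questions remain. Does Theorem \ref{FINITE} hold for every $\sigma>\max\{\Haus A_p,\Haus A_q\}$? Does the power saving in Theorem \ref{EVERY} hold for all $s<1$? For the second it would be enough to prove that $\ubox\Delta<1$. When $s\ge2/3$ our argument passes through a countable union of subspaces, and so it bounds only the packing dimension.

\end{document}
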